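\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\tl}{\mathtt{1}}
\newcommand{\tO}{\mathtt{0}}
\newcommand{\fl}[1]{\lfloor #1 \rfloor}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cell}[1]{\langle #1\rangle}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\e}{e}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainprop}{Proposition}
\renewcommand{\themainprop}{\Alph{mainprop}}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
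\numberwithin{equation}{section}

\title{Cusick's problem for sums of binary block-counting functions is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cusick's conjecture, proved by Cheng in 2026, says that for every $t\geq0$ the binary sum of digits satisfies $\mathsf{s}(n+t)\geq\mathsf{s}(n)$ on a set of $n$ of density $>1/2$. We ask which functions $N^{\cA}$, counting the occurrences of blocks from a finite set $\cA$, share this property. We show that no algorithm can decide this, even if the inequality is only required for almost all $t$. In fact, the signs of the coefficients of any nowhere vanishing rational series over $\Z$ can be realized by the bias in Cusick's inequality. The same construction shows that it is undecidable whether a binary pattern sequence has a vanishing correlation coefficient. In the positive direction, for every single block of length at least $2$ we prove Cusick's inequality for almost all $t$.
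\end{abstract}

\section{Introduction and main results}\label{sec:intro}

Let $\N=\{0,1,\ldots\}$ and let $\mathsf{s}(n)$ be the number of $\tl$s in the binary expansion of $n$. Adding a constant $t$ leaves $\mathsf{s}$ unchanged on average, but carries make the distribution of the change asymmetric. Cusick conjectured that nevertheless
\begin{equation}\label{eq:cusick}
\dens\{n\in\N:\mathsf{s}(n+t)\geq\mathsf{s}(n)\}>\frac12
\end{equation}
for all $t\in\N$, where $\dens$ is the natural density.

The conjecture was settled in three stages. Drmota, Kauers and Spiegelhofer \cite{DKS} obtained \eqref{eq:cusick} for almost all $t$. Spiegelhofer and Wallner \cite{SW} proved it for all $t$ with sufficiently many maximal blocks of $\tl$s. Finally, Cheng \cite{Cheng} proved it for all $t$, building on the stopped random walks of Tar{\l}owski \cite{Tar1}. Proofs of the related Tu--Deng conjecture followed \cite{LLX,Cusick}.

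This leaves the question of which other digital functions satisfy the inequality. For sums of digits there is a complete answer: Tar{\l}owski \cite{Tar2} showed that it fails in every base $b\geq3$. In base $2$ the natural candidates are the functions $N^w(n)$, which count the occurrences of a block $w$ in the expansion of $n$. Sobolewski and Spiegelhofer \cite{SS} proved a Gaussian local limit theorem for $N^{\tl\tl}(n+t)-N^{\tl\tl}(n)$ and asked whether the analogue of \eqref{eq:cusick} holds. Sobolewski \cite{Sob} extended the limit theorem to all $w$. Neither result is precise enough to give the inequality for any $t$.

We consider the question for all finite sets $\cA$ of nonempty binary words. Put
$$N^{\cA}(n)=\sum_{w\in\cA}N^w(n),\qquad c^{\cA}_t=\dens\{n\in\N:N^{\cA}(n+t)\geq N^{\cA}(n)\}.$$
Our main result says that none of the three stages above can be turned into an effective criterion for this class.

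\begin{theorem}\label{thm:main}
There is an algorithm which, given $p\in\Z[X_1,\ldots,X_k]$, produces a finite set $\cA$ of binary words with the following property. If $p$ has no zero in $\N^k$, then $c^{\cA}_t>1/2$ for all $t\in\N$. Otherwise, $c^{\cA}_t<1/2$ for all $t$ in some infinite arithmetic progression.

Consequently, each of the following properties of $\cA$ is undecidable:
\begin{enumerate}
\item $c^{\cA}_t>1/2$ for all $t$;
\item $c^{\cA}_t>1/2$ for all $t$ with sufficiently many maximal blocks of $\tl$s;
\item $c^{\cA}_t>1/2$ for all $t$ in a set of density $1$.
\end{enumerate}
\end{theorem}

\begin{remark}
The Riemann hypothesis is equivalent to the unsolvability of a Diophantine equation \cite{DMR}. Hence it is equivalent to Cusick's conjecture for a certain $N^{\cA}$.
\end{remark}

We deduce Theorem \ref{thm:main} from a universality statement, which also covers the parity of $N^{\cA}(n+t)-N^{\cA}(n)$. The parity is described by the correlation coefficients of the \emph{pattern sequence} $(-1)^{N^{\cA}(n)}$, namely
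$$\rho^{\cA}_t=\lim_{T\to\infty}\frac1T\sum_{n<T}(-1)^{N^{\cA}(n+t)-N^{\cA}(n)}.$$
By a \emph{rational series} we mean a function $R\colon\{\tO,\tl\}^*\to\Z$ given in the form
\begin{equation}\label{eq:series}
R(v_1\cdots v_m)=\lambda M_{v_1}\cdots M_{v_m}\nu,
\end{equation}
where the row vector $\lambda$, the square matrices $M_{\tO},M_{\tl}$ and the column vector $\nu$ have integer entries.

\begin{theorem}\label{thm:universal}
Given a rational series $R$, one can compute finite sets $\cA,\cB$ of binary words and pairwise disjoint residue classes $\cP(v)\subset\Z$, $v\in\{\tO,\tl\}^*$, such that the following holds for $t\in\N$.
\begin{enumerate}
\item[(a)] If $R$ has no zeros, then $c^{\cA}_t-1/2$ has the sign of $R(v)$ for $t\in\cP(v)$, and is positive for $t$ outside all these classes.
\item[(b)] The number $\rho^{\cB}_t$ has the sign (possibly $0$) of $R(v)$ for $t\in\pm\cP(v)$, and is positive for $t$ outside all these classes.
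\end{enumerate}
\end{theorem}

Konieczny \cite{Kon} gave an algorithm which decides whether $\rho^{\cB}_t=0$ for \emph{all} $t\geq1$. The corresponding question for \emph{some} $t$ behaves differently.

\begin{corollary}\label{cor:parity}
It is undecidable whether a given binary pattern sequence has a vanishing correlation coefficient.
\end{corollary}

For general rational series and $2$-regular sequences, questions about signs and zeros are known to be undecidable \cite{AS,Hon,KS}, and we use the classical reduction behind such results. The new part is the realization of an arbitrary series. The difficulty is that $N^{\cA}$ only sees a bounded number of digits at a time, sees them at every position, and has no direct access to $t$. The sign must be controlled for all $t$, although the digits of $t$ at position $j$ have to act on it through a term which is exponentially small in $j$.

The sets $\cA$ which we construct are large. For a single block the second alternative of Theorem \ref{thm:main} cannot occur, since the theorem of Drmota, Kauers and Spiegelhofer extends to this case.

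\begin{theorem}\label{thm:single}
Let $w$ be a binary word of length at least $2$, and let $v_t$ be the variance of the limiting distribution of $N^w(n+t)-N^w(n)$. As $t\to\infty$ along a set of density $1$, we have
$$c^{\{w\}}_t=\frac12+\frac{1+o(1)}{\sqrt{8\pi v_t}}.$$
In particular, $c^{\{w\}}_t>1/2$ for almost all $t$.
\end{theorem}

We do not settle here whether a single block satisfies the inequality for every $t$.

The proof of Theorem \ref{thm:universal} has three ingredients.
\begin{enumerate}
\item[(A)] A criterion for the characteristic functions of the differences to have no zeros.
\item[(B)] A set of residues in which every difference occurs often, except for $\pm2$.
\item[(C)] A digital function which simulates a given rational series.
\end{enumerate}
After fixing the notation in Section \ref{sec:notation}, we state them in Section \ref{sec:idea} and derive Theorems \ref{thm:main} and \ref{thm:universal} and Corollary \ref{cor:parity}. They are proved in Sections \ref{sec:nonvanishing}--\ref{sec:simulation}. Section \ref{sec:single} contains the proof of Theorem \ref{thm:single}.

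\section{Notation and terminology}\label{sec:notation}

We write $|w|$ for the length of a word $w$, $[w]_2$ for the integer it represents, and $(n)_2$ for the expansion of $n$ without leading zeros. As in \cite{Sob}, occurrences of $w$ are counted in $\tO^{|w|-1}(n)_2$. Equivalently,
$$N^w(n)=\#\{0\leq j<|(n)_2|:\fl{n/2^j}\equiv[w]_2\pmod{2^{|w|}}\}.$$
We put $\e(\theta)=\exp(i\theta)$ and write $\oplus$ for addition of digits modulo $2$.

A function $f\colon\N\to\Z$ is \emph{block-additive} with \emph{window} $\ell$ and \emph{weight} $G\colon\Z/2^\ell\Z\to\Z$ if $G(0)=0$ and
$$f(n)=\sum_{j\geq0}G(\fl{n/2^j}).$$
Such functions form a group under addition. If $g\colon\N\to\Z$ has period $2^m$, then $g-g(0)$ is block-additive with weight $g(n)-g(\fl{n/2})$. The next lemma lets us work with block-additive functions instead of sets of words.

\begin{lemma}\label{lem:words}
Given a block-additive $f$, one can compute finite sets $\cA,\cB$ such that $N^{\cB}\equiv f\pmod2$ and, for each $t\in\N$, we have $N^{\cA}(n+t)-N^{\cA}(n)=f(n+t)-f(n)$ for all $n$ in a set of density $1$.
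\end{lemma}
\begin{proof}
Let $\cB$ consist of the words $w$ of length $\ell$ with $G([w]_2)$ odd. Put $C=\max|G|$ and
$$\cA=\{uw:|w|=\ell,\ 0\leq|u|<G([w]_2)+C\}.$$
Since $\sum_{|u|=m}N^{uw}=N^w$ for every $m$, we get $N^{\cA}(n)=f(n)+C|(n)_2|$. Finally, $|(n+t)_2|=|(n)_2|$ for almost all $n$.
\end{proof}

Let $x$ be a $2$-adic integer chosen according to Haar measure $\Prob$. We write $\fl{x/2^j}$ for $x$ with its lowest $j$ digits deleted. For $t\in\Z$ put
\begin{equation}\label{eq:D}
D_t(x)=D^f_t(x)=\sum_{j\geq0}\bigl(G(\fl{(x+t)/2^j})-G(\fl{x/2^j})\bigr),\qquad\gamma_t(\theta)=\E\e(\theta D_t).
\end{equation}
Outside a finite set of negative or nonnegative integers $x$ for which the addition changes the sign, the digits of $x$ and $x+t$ eventually agree. There the sum is finite and locally constant. Since $\N$ is equidistributed in $\Z_2$, for $t\in\N$ the law of $D_t$ is the limiting distribution of $f(n+t)-f(n)$. Note that
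\begin{equation}\label{eq:negative}
D_{-t}(x+t)=-D_t(x).
\end{equation}

The digitwise negation of $x$ is $-1-x$. We call $f$ \emph{symmetric} if $G(-1-x)=G(x)$. In this case, as in \cite[Proposition 4.3]{Sob}, we have
\begin{equation}\label{eq:symmetry}
D_t(-1-t-x)=-D_t(x),
\end{equation}
so $\gamma_t(\theta)$ is real for real $\theta$.

Let $B=2^H$ with $H\geq\ell$. We let $\Delta_t(x)$ be the sum of the terms of \eqref{eq:D} with $j<H$. It only depends on $x\bmod B^2$. We also put
$$W_t(u)=\E[\e(\theta D_t)\mid x\equiv u\ (\mathrm{mod}\ B)].$$
The symbol $\E_u$ denotes an average over residues $u$, so that $\gamma_t=\E_uW_t(u)$.

\section{Idea of the proof}\label{sec:idea}

The first ingredient compares $W_t(u)$ with $\gamma_t$. The errors are relative, which matters because $\gamma_t$ may be exponentially small in the length of $t$.

\begin{mainprop}\label{prop:A}
Let $B\geq16$, $0<\varepsilon\leq10^{-3}$ and $\theta\in\C$. Assume that $\e(\theta D_{\pm1})$ are integrable and that
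\begin{gather}
|\e(\theta\Delta_t)|\leq3/2,\qquad\E|\e(\theta\Delta_t)-1|\leq2\varepsilon\qquad\text{for all }t\in\Z,\label{eq:H1}\\
\max_u|W_{\pm1}(u)|\leq3/2,\qquad\E_u|W_{\pm1}(u)-1|\leq4\varepsilon.\label{eq:H2}
\end{gather}
Then for all $t\in\Z$ and $\kappa\in\{0,1\}$ we have $\gamma_t\neq0$ and
\begin{equation}\label{eq:A}
\max_u|W_{t+\kappa}(u)|\leq2|\gamma_t|,\qquad\E_u|W_{t+\kappa}(u)-\gamma_t|\leq30\varepsilon|\gamma_t|,\qquad|\gamma_{t+1}-\gamma_t|\leq10\varepsilon|\gamma_t|.
\end{equation}
Moreover, $|\gamma_t/\gamma_{\fl{t/B}}-1|\leq14\varepsilon$.
\end{mainprop}

The second ingredient produces a positive bias for those $t$ which encode nothing.

\begin{mainprop}\label{prop:B}
For every sufficiently large even $K$ there is a set $Z\subset\Z/K\Z$ such that
$$Z=-1-Z,\qquad|Z|\leq K/5,\qquad Z\cap(Z+2)=\varnothing,\qquad|Z\cap(Z+r)|\geq K/100\quad\text{for }r\neq\pm2.$$
\end{mainprop}

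To state the third, let $Q=2^L$. We call the base-$Q$ digits
$$\beta_0=2,\qquad\beta_1=2+Q/2$$
\emph{code digits}. An integer $t$ \emph{encodes} $v=v_1\cdots v_m$ if its base-$Q$ digits, read from the least significant one, begin with
$$\beta_1,\ \beta_{v_1},\ \beta_1,\ \beta_{v_2},\ \ldots,\ \beta_1,\ \beta_{v_m},\ \beta_0$$
followed by one more code digit. Negative integers are expanded $2$-adically. The integers encoding $v$ form one residue class modulo $Q^{2m+2}/2$, and no integer encodes two words.

\begin{mainprop}\label{prop:C}
Given a rational series $R$, one can compute $L$, a symmetric block-additive function $h$ with window $2L$, and integers $0\leq u_s<Q-2$ for $s=(s_1,s_2)\in\{0,1\}^2$, such that $D_t=D^h_t$ has the following properties.
\begin{enumerate}
\item[(a)] For all $t\in\Z$ and $\theta\in\R$ we have $\gamma_t(\theta)>0$, and \eqref{eq:A} holds with $B=Q^2$ and $\varepsilon=10^{-4}$.
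\item[(b)] For $\theta\in\R\setminus2\pi\Z$, the real part of
$$\Lambda_t(\theta)=\sum_s(-1)^{s_1+s_2}\,\E[\e(\theta D_{2+Qt})\mid x\equiv u_s\ (\mathrm{mod}\ Q)]$$
has the sign of $R(v)$ if $t\in\Z$ encodes $v$, and is positive if $t$ encodes no word.
\end{enumerate}
\end{mainprop}

We now deduce Theorem \ref{thm:universal}. The plan is to modify $h$ by periodic functions so that, for $t\equiv2\pmod K$, everything cancels exactly except for $\Lambda$.

Fix a large power of two $K$, which will be an absolute constant, and a set $Z$ as in Proposition \ref{prop:B}. Put
$$\cP(v)=\{2+Kt':t'\text{ encodes }v\}.$$
For $s\in\{0,1\}^3$ let $a_s=8(1+s_1+2s_2+4s_3)$. The residues $a_s$, $a_s+2$ and their images under $a\mapsto K-1-a$ will be called \emph{special}. There are $32$ of them. Define $\iota$ on the special residues by
$$\iota(a_s)=u_{(s_1,s_2)},\qquad\iota(a_s+2)=u_{(s_1,s_2)}+2,\qquad\iota(K-1-a)=Q-1-\iota(a).$$
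For $0\leq a<K$ put
$$F(a+Kn)=\begin{cases}h(\iota(a)+Qn)&\text{if $a$ is special},\\h(n)&\text{otherwise}.\end{cases}$$
The difference $F(a+Kn)-h(n)$ only depends on $a$ and $n\bmod Q^2$. It is invariant under $(a,n)\mapsto(K-1-a,-1-n)$. Hence $F-h$ is periodic, $F$ is block-additive, and $D^F_t$ satisfies \eqref{eq:symmetry}.

Write $t=r+Kt'$ with $0\leq r<K$, and put
$$\Psi_t(a,\theta)=\E[\e(\theta D^F_t)\mid x\equiv a\ (\mathrm{mod}\ K)].$$
Let $x=a+Kx'$ and $\kappa=\fl{(a+r)/K}$. Then $D^F_t(x)-D^h_{t'+\kappa}(x')$ only depends on $a$, $t$ and $x'\bmod Q^2$, and it vanishes if neither $a$ nor $a+r$ is special. With $\gamma$ still referring to $h$, Proposition \ref{prop:C}(a) gives
\begin{align}
|\Psi_t(a,\theta)|&\leq2\gamma_{t'}(\theta)&&\text{for all }a,\label{eq:Psi1}\\
|\Psi_t(a,\theta)-\gamma_{t'}(\theta)|&\leq10^{-3}\gamma_{t'}(\theta)&&\text{if neither $a$ nor $a+r$ is special}.\label{eq:Psi2}
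\end{align}
By the definition of $\iota$ we also have
\begin{equation}\label{eq:Psi3}
\sum_{s\in\{0,1\}^3}(-1)^{s_1+s_2}\Psi_t(a_s,\theta)=2\Lambda_{t'}(\theta)\qquad\text{if }r=2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:universal}(a)]
Define $g_0$ on $\Z/K\Z$ as follows. It equals $3$ on the special residues and $0$ on the other elements of $Z$. On the remaining residues it equals $1$ if the two lowest binary digits agree, and $2$ if they differ. Then $g_0(-1-a)=g_0(a)$, and
\begin{equation}\label{eq:ties}
g_0(a+2)=g_0(a)\iff a\in\{a_s,K-3-a_s\}\text{ for some }s.
\end{equation}
Let $g_1(a)=1$ if $a\in\{a_s,K-3-a_s\}$ for some $s$ with $s_1\neq s_2$, and $g_1(a)=0$ otherwise. Up to an additive constant, the function
$$f=8F+2g_0+g_1$$
is block-additive. Let $\cA$ be the set given by Lemma \ref{lem:words}.

The sign of $D^f_t(x)$ is that of the first nonzero number among
$$D^F_t(x),\qquad g_0(x+t)-g_0(x),\qquad g_1(x+t)-g_1(x).$$
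The measure-preserving map $x\mapsto-1-t-x$ negates the first two numbers. So only those $x$ for which both vanish contribute to $\Prob(D^f_t\geq0)-\Prob(D^f_t<0)$. This gives
\begin{equation}\label{eq:bias}
2c^{\cA}_t-1=\frac1K\sum_{a:\ g_0(a+r)=g_0(a)}\pm\,p_t(a),
\end{equation}
where the sign is negative exactly when $g_1(a+r)<g_1(a)$, and
$$p_t(a)=\Prob(D^F_t=0\mid x\equiv a\ (\mathrm{mod}\ K))=\frac1{2\pi}\int_{-\pi}^{\pi}\re\Psi_t(a,\theta)\,d\theta.$$

\textbf{Case I:} $r\not\equiv\pm2\pmod K$. Let $\delta=\frac1{2\pi}\int_{-\pi}^{\pi}\gamma_{t'}(\theta)\,d\theta$, which is positive. For at least $K/100-64$ residues $a$, both $a$ and $a+r$ are nonspecial elements of $Z$. By \eqref{eq:Psi2}, each of them contributes at least $\delta/2$ to the sum in \eqref{eq:bias}. A negative term requires $a$ to be special, and is at least $-2\delta$ by \eqref{eq:Psi1}. Since $K$ is large, $c^{\cA}_t>1/2$.

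\textbf{Case II:} $r=2$. By symmetry, $p_t(K-3-a_s)=p_t(a_s)$. Hence \eqref{eq:ties} and \eqref{eq:Psi3} turn the right-hand side of \eqref{eq:bias} into
\begin{equation}\label{eq:caseII}
\frac2K\sum_s(-1)^{s_1+s_2}p_t(a_s)=\frac2{\pi K}\int_{-\pi}^{\pi}\re\Lambda_{t'}(\theta)\,d\theta.
\end{equation}
This has the required sign by Proposition \ref{prop:C}(b).

\textbf{Case III:} $r=K-2$. Now all signs in \eqref{eq:bias} are positive. By \eqref{eq:negative}, the sum contains the terms $p_t(a_s+2)=p_{-t}(a_s)$. Identity \eqref{eq:caseII} also holds for $-t$, and its right-hand side is nonzero because $R$ has no zeros. So one of these terms is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:universal}(b)]
We first construct a function $\chi\colon\Z/K\Z\to\{\pm1\}$. On each of the disjoint quadruples $a_s-2,\ a_s,\ a_s+2,\ a_s+4$ we prescribe values such that the three products of consecutive values are
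$$(-1)^{s_3},\qquad(-1)^{s_1+s_2},\qquad(-1)^{s_3}.$$
For $a$ in these quadruples we put $\chi(-1-a)=\chi(a)$. We also put $\chi(-2)=\chi(-1)=\chi(0)=1$ and $\chi(1)=-1$. This prescribes $68$ values. Elsewhere we start with $\chi=-1$ on $Z$ and $\chi=1$ off $Z$.

With $Y=\{a:\chi(a)=-1\}$ we have
$$S(r):=\sum_a\chi(a)\chi(a+r)=K-4|Y|+4|Y\cap(Y+r)|.$$
Here $|Y\cap(Y+2)|=O(1)$, and initially $S(2)$ is a positive multiple of $4$. As long as $S(2)>0$, we have $|Y|\leq K/4+O(1)$. So there is a residue $a$, not among the prescribed ones, with $a-2,a,a+2\notin Y$. Adding it to $Y$ lowers $S(2)$ by $4$ and does not change $Y\cap(Y+2)$. Repeating this step, we reach
$$S(2)=0,\qquad S(r)\geq K/25-O(1)\quad\text{for }r\neq\pm2.$$

By Lemma \ref{lem:words} there is a set $\cB$ with $(-1)^{N^{\cB}(n)}=\chi(n)(-1)^{F(n)}$. Then
$$K\rho^{\cB}_t=\sum_a\chi(a)\chi(a+r)\Psi_t(a,\pi),$$
and we use this formula for negative $t$ as well. If $r\not\equiv\pm2\pmod K$, then by \eqref{eq:Psi1} and \eqref{eq:Psi2} the sum is at least $(K/25-10^{-3}K-O(1))\gamma_{t'}(\pi)$, which is positive.

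Let $r=2$. Call a pair $(a,a+2)$ exceptional if it lies in one of the quadruples or their mirror images, or if $a\in\{K-2,K-1\}$. The products $\chi(a)\chi(a+2)$ sum to $0$ over the exceptional pairs, and hence also over the other pairs. For the latter we have $\Psi_t(a,\pi)=\gamma_{t'}(\pi)$, so they contribute nothing. The two pairs with $a\geq K-2$ have $\Psi_t(a,\pi)=\gamma_{t'+1}(\pi)$ and cancel. The outer pairs of the quadruples and of their mirror images cancel upon summation over $s_3$, since $\iota$ does not depend on $s_3$. Only the middle pairs remain, and by symmetry and \eqref{eq:Psi3} we get
$$K\rho^{\cB}_t=4\Lambda_{t'}(\pi).$$
Proposition \ref{prop:C}(b) gives the required sign. The case $r=K-2$ follows from $\rho^{\cB}_t=\rho^{\cB}_{-t}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:parity}]
For $1\leq j\leq k$ let $n_j(v)$ be the number of $\tO$s in $v$ which have exactly $j-1$ letters $\tl$ to their left. This counts accepting paths in a finite automaton, so it is a rational series. Rational series are effectively closed under sums and pointwise products, by taking direct sums and tensor products in \eqref{eq:series}. Hence $P(v)=p(n_1(v),\ldots,n_k(v))$ is rational. It has a zero if and only if $p$ has a zero in $\N^k$.

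Apply Theorem \ref{thm:universal}(a) to $R=2P^2-1$ and Theorem \ref{thm:universal}(b) to $R=P^2$. An infinite progression has positive density and contains integers with arbitrarily many maximal blocks of $\tl$s. All the undecidability claims therefore follow from Matiyasevich's theorem \cite{Mat} that no algorithm decides whether $p$ has a zero in $\N^k$.
\end{proof}

\section{Nonvanishing of the characteristic functions}\label{sec:nonvanishing}

In this section we prove Proposition \ref{prop:A}. The recurrence we use is a base-$B$ version of the one in \cite[Section 4]{Sob}. The induction on ratios is modelled on arguments for partition functions of lattice gases (see \cite{ScS}).

\begin{proof}[Proof of Proposition \ref{prop:A}]
Since $W_0=1$, all claims for $t=0$ and $t=-1$ follow from \eqref{eq:H2}. Every integer reaches one of these two values under iteration of $t\mapsto\fl{t/B}$. So let $t=Bt'+r$ with $0\leq r<B$, assume the claims for $t'$, and put $\mu=|\gamma_{t'}|>0$.

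Let $\kappa\in\{0,1\}$ and $x=u+Bx'$ with $0\leq u<B$. The carry $\kappa'=\fl{(u+r+\kappa)/B}$ is $0$ or $1$, and $D_{t+\kappa}(x)=\Delta_{t+\kappa}(x)+D_{t'+\kappa'}(x')$. Hence
\begin{equation}\label{eq:rec}
W_{t+\kappa}(u)=\E_{u'}\bigl[\e(\theta\Delta_{t+\kappa}(u+Bu'))\,W_{t'+\kappa'}(u')\bigr].
\end{equation}
By \eqref{eq:H1} and the inductive assumption,
\begin{equation}\label{eq:step}
\max_u|W_{t+\kappa}(u)|\leq\tfrac32(1+30\varepsilon)\mu,\qquad\E_u|W_{t+\kappa}(u)-\gamma_{t'+\kappa'}|\leq4\varepsilon\mu.
\end{equation}
Since $|\gamma_{t'+1}-\gamma_{t'}|\leq10\varepsilon\mu$, we get $\E_u|W_{t+\kappa}(u)-\gamma_{t'}|\leq14\varepsilon\mu$. It follows that
$$|\gamma_t-\gamma_{t'}|\leq14\varepsilon\mu,\qquad|\gamma_t|\geq0.98\mu,\qquad\E_u|W_{t+\kappa}(u)-\gamma_t|\leq28\varepsilon\mu.$$
Changing $\kappa$ from $0$ to $1$ changes $\kappa'$ for exactly one $u$. So \eqref{eq:step} also gives
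$$|\gamma_{t+1}-\gamma_t|\leq8\varepsilon\mu+10\varepsilon\mu/B\leq9\varepsilon\mu.$$
Substituting $\mu\leq|\gamma_t|/0.98$ into these bounds, we obtain \eqref{eq:A}.
\end{proof}

\section{A set with one missing difference}\label{sec:set}

\begin{proof}[Proof of Proposition \ref{prop:B}]
For each pair $\{a,-1-a\}\subset\Z/K\Z$ toss an independent fair coin $\omega(a)=\omega(-1-a)\in\{0,1\}$. Put
$$Z=\{a:\omega(a)=1,\ \omega(a-2)=\omega(a+2)=0\}.$$
Clearly $Z=-1-Z$ and $Z\cap(Z+2)=\varnothing$. Also, $\E|Z|=K/8+O(1)$.

Let $r\neq\pm2$. The event $a,a-r\in Z$ prescribes at most six values of $\omega$. These prescriptions are consistent unless two of the six points have sum $-1$, which happens for $O(1)$ values of $a$. Hence $\E|Z\cap(Z+r)|\geq K/64-O(1)$.

A single coin changes each of these cardinalities by at most $12$. By the bounded differences inequality \cite{McD}, each of the at most $K+1$ required bounds fails with probability at most $\exp(-cK)$ for large $K$, where $c>0$ is absolute. So they all hold for some $\omega$.
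\end{proof}

Such a set can be found by exhaustive search, so its use does not affect computability.

\section{Simulating a rational series}\label{sec:simulation}

We now prove Proposition \ref{prop:C}. The base-$Q$ digits of $x$ will guess a path in an automaton, and those of $x+t$ will check the guess. Each step of the path carries two auxiliary digits $s_1,s_2$. Summing over them with alternating signs removes all wrong guesses.

\subsection{The automaton}

For $v=v_1\cdots v_m$ put $\hat v=\tO\,\tl v_1\,\tl v_2\cdots\tl v_m\,\tO$. Any word which is empty or begins with $\tO$ either has some $\hat v$ as a prefix or is a proper prefix of some $\hat v$.

\begin{lemma}\label{lem:automaton}
One can construct a nondeterministic automaton over $\{\tO,\tl\}$, with initial state $\sigma_0$ and with signs $\pm1$ attached to its final states, such that the paths from $\sigma_0$ have the following properties.
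\begin{enumerate}
\item[(a)] All paths labelled $\hat v$ end in final states, and the signs of their endpoints sum to $R(v)$.
\item[(b)] Each proper prefix of $\hat v$ labels at least one path, and no such path ends in a final state.
\end{enumerate}
\end{lemma}
\begin{proof}
Add to \eqref{eq:series} two one-dimensional direct summands representing the constant series $1$ and $-1$. This does not change $R$, and provides the paths required in (b). Take the state $\sigma_0$, two states $(j,\eta)$ and $(j,\eta)'$ for each matrix index $j$ and sign $\eta$, and two final states with signs $\pm1$. Draw the following edges:
\begin{itemize}
\item $|\lambda_j|$ edges labelled $\tO$ from $\sigma_0$ to $(j,\operatorname{sgn}\lambda_j)$;
\item one edge labelled $\tl$ from $(j,\eta)$ to $(j,\eta)'$;
\item $|M_a(j,j')|$ edges labelled $a$ from $(j,\eta)'$ to $(j',\eta\operatorname{sgn}M_a(j,j'))$;
\item $|\nu_j|$ edges labelled $\tO$ from $(j,\eta)$ to the final state with sign $\eta\operatorname{sgn}\nu_j$.
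\end{itemize}
Expanding the product \eqref{eq:series} gives (a). To remove parallel edges, replace each state other than $\sigma_0$ by sufficiently many copies with the same outgoing edges, and send parallel edges to different copies. This preserves the path counts.
\end{proof}

We number the states $0,\ldots,k-1$ and write $\sigma\xrightarrow{a}\sigma'$ for an edge labelled $a$.

\subsection{The function $h$}

Fix $b$ with $2^b\geq16k$, and put $\varepsilon=10^{-4}$. Choose an even $L\geq2b+6$ so large that
\begin{equation}\label{eq:L}
96kL\,2^{-L/2}\leq\varepsilon
\end{equation}
and that Proposition \ref{prop:B} provides a set $Z'$ for the modulus $Q/2$. Let $\psi$ be the indicator function of $Z'$, viewed as a function with period $Q/2$. We claim that
\begin{equation}\label{eq:psi}
\E_u|\psi(u+d)-\psi(u)|\geq1/100\qquad\text{for }d\not\equiv0\pmod{Q/2}.
\end{equation}
Indeed, some $r\in\{d-2,d+2\}$ is not congruent to $\pm2$, and if $u,u+r\in Z'$, then $u+d\notin Z'$.

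For a state $\sigma$ and $s\in\{0,1\}^2$ put
$$\cell{\sigma,s}=2^b+16\sigma+8s_2+4s_1,\qquad u_s=\cell{\sigma_0,s}.$$
The addition $\cell{\sigma,s}+\beta_a$ produces no carries. Let $\cC$ consist of the numbers $\cell{\sigma,s}$, $\cell{\sigma,s}+\beta_0$, $\cell{\sigma,s}+\beta_1$ and their images under $u\mapsto Q-1-u$. These are $24k$ distinct nonzero residues modulo $Q$. We say that $x$ has a \emph{cell at $j$} if $\fl{x/2^j}\bmod Q\in\cC$.

\begin{lemma}\label{lem:overlap}
If $x$ has a cell at $0$, then it has no cell at any $j$ with $1\leq j\leq L/2$. If it has cells at $0$ and $L$, then it has none in between.
\end{lemma}
\begin{proof}
In each element of $\cC$ the binary digits at positions $b$ and $b+1$ differ, while those at positions $b+1,\ldots,L-2$ are all equal. For $1\leq j\leq L/2$, both $b+j$ and $b+j+1$ lie in the latter range. This proves the first claim. The second follows because $j\leq L/2$ or $L-j\leq L/2$.
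\end{proof}

We now define the weight $G$ of $h$ on $\Z/Q^2\Z$. For $0\leq y,u<Q$ we write $G(y,u)$ for $G(y+Qu)$, and we put $u^\circ=(u-2)\bmod Q/2$. If $\sigma$ is not final, let
\begin{align*}
G(\cell{\sigma,s},u)&=(s_1-s_2)\psi(u)+\begin{cases}s_1\oplus s_1'&\text{if }u=\cell{\sigma',s'},\\0&\text{otherwise},\end{cases}\\
G(\cell{\sigma,s}+\beta_a,u)&=(s_1-s_2)\psi(u^\circ)+\begin{cases}s_2\oplus s_2'&\text{if }u^\circ=\cell{\sigma',s'}\text{ and }\sigma\xrightarrow{a}\sigma',\\0&\text{otherwise}.\end{cases}
\end{align*}
If $\sigma$ is final, let $G(\cell{\sigma,s}+\beta_a,u)=0$ and
$$G(\cell{\sigma,s},u)=\begin{cases}s_1-s_2&\text{if $\sigma$ has sign }+1,\\s_1+s_2-1&\text{if $\sigma$ has sign }-1.\end{cases}$$
Extend $G$ by $G(-1-x)=G(x)$, and put $G(y,u)=0$ for $y\notin\cC$. Then $h$ is symmetric.

\begin{proof}[Proof of Proposition \ref{prop:C}(a)]
Let $B=Q^2$ and $\theta\in\R$. If $\Delta_t(x)\neq0$, then $x$ or $x+t$ has a cell at some $j<2L$. By \eqref{eq:L} this has probability at most $4L|\cC|/Q\leq\varepsilon$. Moreover, $D_{\pm1}=\Delta_{\pm1}$ outside an event of probability $1/B\leq\varepsilon$. So \eqref{eq:H1} and \eqref{eq:H2} hold, and Proposition \ref{prop:A} applies. The function $\gamma_t$ is real by \eqref{eq:symmetry}. It is continuous, has no real zeros and equals $1$ at $0$. Hence it is positive.
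\end{proof}

\subsection{Recurrence relations}

Fix $\theta\in\R\setminus2\pi\Z$, and put $z=\e(\theta)$ and $\alpha=|1-z|^2>0$. For a state $\sigma$, a letter $a$ and $t\in\Z$ define
$$\Lambda(\sigma,a,t)=\sum_s(-1)^{s_1+s_2}\,\E\bigl[z^{D_{\beta_a+Qt}}\mid x\equiv\cell{\sigma,s}\ (\mathrm{mod}\ Q)\bigr].$$
Thus $\Lambda_t(\theta)=\Lambda(\sigma_0,\tO,t)$.

\begin{lemma}\label{lem:recurrence}
The following statements hold.
\begin{enumerate}
\item[(a)] If $\sigma$ is final with sign $\eta$, then $\Lambda(\sigma,a,t)=\eta\,\Omega(a,t)$, where $\Omega(a,t)$ does not depend on $\sigma$ and has positive real part.
\item[(b)] If $\sigma$ is not final and $t=\beta_{a'}+Qt'$, then
$$\Lambda(\sigma,a,t)=\frac{\alpha}{Q}\sum_{\sigma':\ \sigma\xrightarrow{a}\sigma'}\Lambda(\sigma',a',t').$$
\item[(c)] If $\sigma$ is not final and $t\bmod Q$ is not a code digit, then $\re\Lambda(\sigma,a,t)>0$.
\end{enumerate}
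\end{lemma}
\begin{proof}
Let $x=\cell{\sigma,s}+Qx'$ and $u=x'\bmod Q$. We have
$$x+\beta_a+Qt=(\cell{\sigma,s}+\beta_a)+Q(x'+t).$$
Split the sum \eqref{eq:D} for $D_{\beta_a+Qt}(x)$ according to $j$. The term $j=0$ is
$$T(s,u)=G\bigl(\cell{\sigma,s}+\beta_a,(u+t)\bmod Q\bigr)-G(\cell{\sigma,s},u).$$
The terms with $1\leq j\leq L/2$ vanish by Lemma \ref{lem:overlap}. The terms with $j\geq L$ sum to $D_t(x')$. Let $J$ be the sum of the terms with $L/2<j<L$.

Since $L/2>b$, the sum $J$ does not depend on $\sigma$ or $s$. It is a function of $a$, $t$ and $x'\bmod Q^2$. For $j<L$, a given cell at $j$ prescribes the lowest $j$ digits of $x'$ or of $x'+t$. Hence $\Prob(J\neq0)\leq2|\cC|2^{-L/2}\leq\varepsilon$. Put
$$\Phi(u)=\sum_s(-1)^{s_1+s_2}z^{T(s,u)},\qquad V(u)=\E\bigl[z^{J+D_t(x')}\mid x'\equiv u\ (\mathrm{mod}\ Q)\bigr].$$
Then $\Lambda(\sigma,a,t)=\E_u\Phi(u)V(u)$, where $u$ runs modulo $Q$. Since $V(u)$ is a conditional average of $z^JW_t(x'\bmod Q^2)$, the bounds \eqref{eq:A} give
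\begin{equation}\label{eq:V}
\max_u|V(u)|\leq2\gamma_t,\qquad\E_u|V(u)-\gamma_t|\leq34\varepsilon\gamma_t.
\end{equation}

In case (a) we have $\Phi(u)=\eta(2-z-z^{-1})=\eta\alpha$. So we can take $\Omega(a,t)=\alpha\,\E_uV(u)$, whose real part is positive by \eqref{eq:V}.

In case (b) we have $((u+t)\bmod Q)^\circ=u\bmod Q/2$, so the terms of $T$ involving $\psi$ cancel. If $u$ is not of the form $\cell{\sigma',s'}$, then $T(s,u)$ does not depend on $s_1$, and $\Phi(u)=0$. If $u=\cell{\sigma',s'}$ but there is no edge $\sigma\xrightarrow{a}\sigma'$, then $T(s,u)$ does not depend on $s_2$, and again $\Phi(u)=0$. If the edge exists, then $T(s,u)=(s_2\oplus s_2')-(s_1\oplus s_1')$, and therefore
$$\Phi(u)=(-1)^{s_1'+s_2'}(1-z)(1-z^{-1})=(-1)^{s_1'+s_2'}\alpha.$$
For such $u$, both $x$ and $x+\beta_a+Qt$ have cells at $0$ and $L$. So $J=0$ by Lemma \ref{lem:overlap}. Summing over $\sigma'$ and $s'$ gives (b).

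In case (c) put $d=t-2$, so that $d\not\equiv0\pmod{Q/2}$. Suppose first that neither $u$ nor $(u+d)\bmod Q/2$ is of the form $\cell{\sigma',s'}$. Then $T(s,u)=(s_1-s_2)(\psi(u+d)-\psi(u))$, and so
\begin{equation}\label{eq:Phi}
\Phi(u)=\alpha\,|\psi(u+d)-\psi(u)|.
\end{equation}
There are at most $12k$ other residues $u$. For them, $T(s,u)$ is an affine function of $s_1,s_2$ whose two slopes are integers of absolute value at most $2$. Hence $|\Phi(u)|\leq4\alpha$, and the two sides of \eqref{eq:Phi} differ by at most $5\alpha$. By \eqref{eq:psi}, \eqref{eq:V} and \eqref{eq:L} we conclude that
$$\re\Lambda(\sigma,a,t)\geq\alpha\gamma_t\Bigl(\frac1{100}-34\varepsilon-\frac{120k}{Q}\Bigr)>0.$$
This proves (c).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:C}(b)]
Let $\beta_{a_0},\ldots,\beta_{a_n}$ be the maximal initial run of code digits of $2+Qt$, so that $a_0=\tO$. The run is finite, because the digits of an integer are eventually $0$ or $Q-1$. Put $t_j=\fl{t/Q^j}$. Suppose that $j\leq n$ and no $\hat v$ is a proper prefix of $a_0\cdots a_{j-1}$. By Lemma \ref{lem:automaton}(b) we can apply Lemma \ref{lem:recurrence}(b) $j$ times, which gives
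$$\Lambda_t(\theta)=(\alpha/Q)^j\sum\Lambda(\sigma,a_j,t_j).$$
Here the sum runs over the paths from $\sigma_0$ labelled $a_0\cdots a_{j-1}$, and $\sigma$ is the endpoint of the path.

The integer $t$ encodes $v$ exactly when $\hat v$ is a prefix of $a_0\cdots a_{n-1}$. In this case take $j=|\hat v|$. By Lemmas \ref{lem:automaton}(a) and \ref{lem:recurrence}(a), the sum equals $R(v)\,\Omega(a_j,t_j)$, whose real part has the sign of $R(v)$.

If $t$ encodes no word, then $a_0\cdots a_{n-1}$ is a proper prefix of some $\hat v$, and we take $j=n$. By Lemmas \ref{lem:automaton}(b) and \ref{lem:recurrence}(c), the sum is nonempty and each term has positive real part.
\end{proof}

\section{A single block}\label{sec:single}

In this section we prove Theorem \ref{thm:single}. Fix $w$ of length $\ell\geq2$. Implied constants may depend on $w$. Let $I$ be the $1$-periodic indicator function of the interval $[2^{-\ell}[w]_2,\,2^{-\ell}([w]_2+1))$. Put $\xi_j=(x\bmod2^j)/2^j$ and $\tau_j=t/2^j$. The limiting distribution of $N^w(n+t)-N^w(n)$ is the law of
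$$D_t=\sum_{j\geq\ell}d_j,\qquad d_j=I(\xi_j+\tau_j)-I(\xi_j).$$
This is \eqref{eq:D} with $G$ the indicator function of $[w]_2$, from which we subtract $1$ if $w=\tO^\ell$. The sum $\sum_j|d_j|$ has exponentially decaying tails, and $\E d_j=0$ for each $j$. Thus $\E D_t=0$.

We first show that the third moment is usually small.

\begin{lemma}\label{lem:third}
As $k\to\infty$, we have $2^{-k}\sum_{0\leq t<2^k}|\E D_t^3|=o(k)$.
\end{lemma}
\begin{proof}
Let $g_m(\xi)=I(2^m(\xi+\tau))-I(2^m\xi)$, and for $0\leq a\leq b$ put
$$\varphi_{a,b}(\tau)=\int_0^1g_0(\xi)g_a(\xi)g_b(\xi)\,d\xi.$$
For $j\geq\ell+b$ and $\tau=\tau_j$ the integrand is constant on dyadic intervals of length $2^{-j}$, so $\E\,d_jd_{j-a}d_{j-b}=\varphi_{a,b}(\tau_j)$. Hence
\begin{equation}\label{eq:third}
|\E D_t^3|\leq6\sum_{0\leq a\leq b}\Bigl|\sum_{j\geq\ell+b}\varphi_{a,b}(\tau_j)\Bigr|.
\end{equation}
The function $\varphi_{a,b}$ is continuous and $1$-periodic. The substitution $\xi\mapsto\xi-\tau$ shows that it is odd, so it has mean $0$.

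For $1$-periodic step functions $g,\tilde g$ we have the standard bound
$$\Bigl|\int_0^1g(\xi)\tilde g(2^m\xi)\,d\xi-\int_0^1g\int_0^1\tilde g\Bigr|\leq2^{-m}\operatorname{var}(g)\max|\tilde g|,$$
where $\operatorname{var}$ is the total variation over a period. Taking $g=g_0$ and $m=a$ gives $\varphi_{a,b}\ll2^{-a}$. Taking $g=g_0g_a$ and $m=b$ gives $\varphi_{a,b}\ll2^{a-b}$. Hence $\varphi_{a,b}\ll2^{-b/2}$. Since also $|\varphi_{a,b}(\tau)|\leq2|\tau|$, for $t<2^k$ the terms with $j>k$ contribute $O(1)$ to \eqref{eq:third}.

For $j\leq k$ we have $\tau_j=2^{k-j}\tau_k$. Moving $\tau_k$ by at most $2^{-k}$ moves $\tau_j$ by at most $2^{-j}$. So for fixed $a,b$ we may replace $\tau_k$ by a uniform random point of $[0,1)$, with an error $o(k)$ in the inner sum. By the mean ergodic theorem for the doubling map, that sum is $o(k)$ in mean. The bound $\varphi_{a,b}\ll2^{-b/2}$ and dominated convergence finish the proof.
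\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:single}]
Take $B=2^{\ell+4}$ and $\varepsilon=10^{-3}$. The functions $\Delta_t$ are uniformly bounded and $D_{\pm1}$ have exponentially decaying tails. Hence \eqref{eq:H1} and \eqref{eq:H2} hold for all $\theta$ in some complex disc around $0$. By \eqref{eq:rec}, each $\gamma_t$ is holomorphic there. The last claim of Proposition \ref{prop:A} shows that for $0\leq t<2^k$ it has a holomorphic logarithm of modulus at most $k$. By Cauchy's estimates we get $v_t\ll k$ and, on a smaller disc,
\begin{equation}\label{eq:log}
\log\gamma_t(\theta)=-\frac{v_t}2\theta^2-\frac{i\,\E D_t^3}6\theta^3+O(k|\theta|^4).
\end{equation}

Let $N$ be the number of maximal blocks of $\tl$s in $(t)_2$. Sobolewski \cite[Propositions A and C]{Sob} proved that there is $c=c(w)>0$ such that, whenever $N\geq\ell+3$,
\begin{equation}\label{eq:Sob}
v_t\geq cN,\qquad|\gamma_t(\theta)|\leq\exp(-cN\theta^2)\quad\text{for }\theta\in[-\pi,\pi].
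\end{equation}
By the law of large numbers and Lemma \ref{lem:third}, all but $o(2^k)$ of the integers $0\leq t<2^k$ satisfy $N\geq k/5$ and $\E D_t^3=o(k)$. Consider such $t$.

For $m\in\Z$ we have $\frac1\pi\int_0^\pi\sin(m\theta)\cot(\theta/2)\,d\theta=\operatorname{sgn}m$. As in \cite{SW}, we can therefore write the density as an integral:
$$2c^{\{w\}}_t-1=\frac1\pi\int_0^\pi\Bigl(\re\gamma_t(\theta)+\cot\frac\theta2\,\im\gamma_t(\theta)\Bigr)d\theta.$$
By \eqref{eq:Sob}, the range $\theta\geq k^{-1/2}\log k$ contributes $O(1/k)$. In the remaining range, \eqref{eq:log} gives
$$\re\gamma_t(\theta)=(1+o(1))\exp(-v_t\theta^2/2),\qquad\im\gamma_t(\theta)\ll\bigl(|\E D_t^3|\theta^3+k\theta^4\bigr)\exp(-v_t\theta^2/2).$$
Since $v_t$ has order $k$, we obtain
$$2c^{\{w\}}_t-1=\frac{1+o(1)}{\sqrt{2\pi v_t}}+O\Bigl(\frac{|\E D_t^3|}{k^{3/2}}+\frac1k\Bigr)=\frac{1+o(1)}{\sqrt{2\pi v_t}}.$$
Applying this in each range $2^{k-1}\leq t<2^k$ proves the theorem.
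\end{proof}

\begin{remark}
The main term in Theorem \ref{thm:single} comes from the atom of $D_t$ at $0$. The function $f=8F+2g_0+g_1$ of Section \ref{sec:idea} is periodic modulo $8$, and for $t\equiv2\pmod K$ its atom at $0$ is nearly cancelled by its atom at $-1$. This is why exponentially small terms decide the sign in Theorem \ref{thm:universal}.
\end{remark}

\end{document}
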